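\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Regret}{\mathrm{Regret}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bl}{\mathrm{bl}}

\title{Tight Bounds for Online and Bandit Algorithms\\ Beyond $\ell_p$ Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kesselheim, Molinaro, and Singla showed that a norm admits good online and bandit algorithms whenever it has a ``gradient-stable'' approximation. For monotone symmetric norms on $\R^d$ they constructed one with multiplicative error $O(\log d)$ and additive error $O(\log^2 d)$. We obtain the optimal errors, $O(1)$ and $O(\log d)$. In fact, every such norm is within a constant factor of an $O(\log d)$-supermodular norm. This gives tight ratios for Bandits with Knapsacks and Online Vector Scheduling with symmetric norms.

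\smallskip
For arbitrary monotone norms we determine the exponent of the best randomized competitive ratio. It is $d^{1/2-o(1)}$ for Online Load Balancing, Bandits with Knapsacks, and Bandits with Vector Costs. For load balancing, the previous lower bound was about $d^{0.29}$. The same construction shows that the best ratio for symmetric norms on $M$ related machines is $(\log M)^{1/2-o(1)}$, which settles the exponent left open by Chen, Im, and Sirri.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Online algorithms often accumulate a vector of costs and are judged by a norm of this vector. In Load Balancing, for instance, the coordinates are the machine loads and the makespan is their $\ell_\infty$-norm. Other common objectives are the $\ell_p$-norms, the Top-$k$ norms (the sum of the $k$ largest coordinates), and the ordered norms (non-negative combinations of Top-$k$ norms). All of these are \emph{monotone}, meaning that $\|x\|\le\|y\|$ whenever $|x|\le|y|$ coordinate-wise,\footnote{Our problems only evaluate norms on $\R^d_+$. A norm that is monotone only on $\R^d_+$ can be replaced by $x\mapsto\|\,|x|\,\|$.} and \emph{symmetric}, meaning invariant under permutations of the coordinates.

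Kesselheim, Molinaro, and Singla~\cite{KMS23} gave a general method for such problems. If the norm has a gradient-stable approximation with multiplicative error $\alpha$ and additive error $\gamma$ (Definition~\ref{def:gs}), then several online and bandit problems have $O(\alpha+\gamma)$-competitive algorithms. Their main theorem gives $(\alpha,\gamma)=(O(\log d),O(\log^2 d))$ for every monotone symmetric norm on $\R^d$. They asked for the tight competitive ratios, and whether arbitrary monotone norms have good approximations.

Both questions have since seen progress. The errors $(O(1),O(\log d))$ are known for Top-$k$ norms~\cite{KMS23} and, through supermodular approximation, for Orlicz norms~\cite{KMS24}. Very recently, Chen, Im, and Sirri~\cite{CIS26} obtained the tight ratio $O(\log d)$ for load balancing with any symmetric norm, by directly analyzing a separable potential. (They report that Kesselheim, Molinaro, Patton, and Singla independently obtained this ratio.) To our knowledge, the approximation theorem itself and the bandit bounds that rest on it have not been improved for general symmetric norms. For arbitrary monotone norms, a recursive game in~\cite{CIS26} gives a lower bound of $d^{\log_4(3/2)}\approx d^{0.29}$ against randomized algorithms, while John's theorem gives an upper bound of $O(\sqrt d)$. This leaves the following question:

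\vspace{6pt}
\centerline{\emph{What are the best possible guarantees for a monotone norm, with and without symmetry?}}

\subsection{Summary of Our Results}

Our first result removes a logarithm from \textbf{both} errors in the main theorem of~\cite{KMS23}. Throughout the paper $d\ge2$.

\begin{theorem}[Symmetric Norms]\label{thm:symm}
Let $\|\cdot\|$ be a monotone symmetric norm on $\R^d$. Then:
\begin{enumerate}
\item $\|\cdot\|$ admits a $0$-gradient-stable approximation with error $(O(1),O(\log d))$.
\item There is an $O(\log d)$-supermodular norm $N$ with $\|x\|\le N(x)\le O(1)\cdot\|x\|$ for all $x\in\R^d_+$.
\end{enumerate}
All hidden constants are absolute.
\end{theorem}

The second item improves the distortion $O(\log d)$ of~\cite{KMS24} to a constant. Both items are optimal up to constants: each yields an $O(\log d)$-competitive algorithm for makespan, and no algorithm does better~\cite{ANR95}.

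Without symmetry, a short argument shows that the best error $\alpha+\gamma$ is $\Theta(\sqrt d)$ (Proposition~\ref{prop:general}). That argument only limits deterministic algorithms, and the norm it uses does have a polylog-competitive randomized algorithm~\cite{KMPS25}. Our second main result is a norm on which \textbf{every} algorithm, even a randomized or fractional one, loses a factor $d^{1/2-o(1)}$.

\subsection{Results for Online Algorithms}

\paragraph{Online Generalized Load Balancing.} Jobs arrive one at a time, each with a finite set of load vectors in $\R^d_+$. The algorithm must immediately choose one of them, and it pays the norm of the sum of its choices. We compare its expected cost on a fixed input with the offline optimum $\OPT$. \emph{Restricted assignment with unit jobs} is the special case in which all options are standard basis vectors.

\begin{theorem}[General Norms]\label{thm:lb}
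For every large enough $d$ there is a monotone norm on $\R^d$ for which every randomized algorithm for Online Generalized Load Balancing has competitive ratio at least
\[
\sqrt d\cdot 2^{-O(\log^{2/3}d)}~=~d^{1/2-o(1)}.
\]
This holds for restricted assignment with unit jobs, even if the algorithm may split jobs fractionally. Conversely, every monotone norm admits a deterministic $O(\sqrt d)$-competitive algorithm.
\end{theorem}

\paragraph{Related Machines.} Here there are $M$ machines with known speeds. Each job must go to a single machine, whose load increases by the size of the job divided by the speed. For monotone symmetric norms, Chen, Im, and Sirri~\cite{CIS26} gave an $O(\sqrt{\log M})$-competitive algorithm and a lower bound of $\Omega((\log M/\log\log M)^{\log_4(3/2)})$, and left the gap open. Combining our hard instance with their idea of simulating coordinates by groups of machines shows that their algorithm has the right exponent.

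\begin{theorem}[Related Machines]\label{thm:related}
For every large enough $M$ there are speeds for $M$ machines and a monotone symmetric norm for which every randomized online algorithm has competitive ratio at least $\sqrt{\log M}\cdot2^{-O((\log\log M)^{2/3})}$.
\end{theorem}

\paragraph{Online Vector Scheduling.} In this problem each of $m$ machines has $r$ resources. The loads on each resource are aggregated over the machines by an inner norm, and the objective is the largest of these $r$ values. For symmetric inner norms, the guarantee of~\cite{KMS23} is quadratic in $\log m$. We match the bound that is already optimal for $\ell_p$-norms~\cite{IKKP15}.

\begin{corollary}\label{cor:vec}
Online Vector Scheduling with monotone symmetric inner norms admits a deterministic $O(\log m+\log r)$-competitive algorithm.
\end{corollary}

\subsection{Results for Bandit Algorithms}

In the next two problems, the algorithm plays one of $n$ actions in each of $T$ rounds and incurs an adversarially chosen cost vector in $[0,1]^d$. It observes only the outcome of the played action. In \emph{Bandits with Vector Costs} it minimizes the norm of its total cost. In \emph{Bandits with Knapsacks} the actions also have rewards in $[0,1]$, and the algorithm maximizes its total reward. There is a null action with no cost and no reward, which becomes mandatory once the norm of the total cost exceeds a budget $B$. In both problems $\OPT$ is the value of the best fixed distribution over actions. We write $\Regret=\sqrt{Tn\log(n/p)}$, where $p$ is a failure probability.

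\begin{corollary}\label{cor:bandit}
Let $\|\cdot\|$ be a monotone symmetric norm on $\R^d$, and suppose that $\OPT$ is known. There are algorithms with the following guarantees, each holding with probability $1-p$.
\begin{enumerate}
\item For Bandits with Knapsacks with $B\ge C\log d\cdot\|\ones\|$, where $C$ is an absolute constant, the reward is at least $\Omega(\OPT/\log d)-O(1+\OPT\cdot\|\ones\|/B)\cdot\Regret$.
\item For Bandits with Vector Costs, the cost is $O(\log d\cdot\OPT+\|\ones\|\cdot\Regret)$.
\end{enumerate}
\end{corollary}

The previous ratio was $O(\log^2d)$~\cite{KMS23}, and $\Omega(\log d)$ is necessary even for $\ell_\infty$~\cite{KS20}.

For general norms we again find the exponent. Say that an algorithm has \emph{ratio} $c$ if its expected cost is at most $c\cdot\OPT+o(T)$, or, respectively, its expected reward is at least $\OPT/c-o(T)$. Here $T\to\infty$ while the norm, $n$, and $B/T$ are fixed.

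\begin{theorem}\label{thm:banditlb}
For every large enough $d$ there are a monotone norm on $\R^d$ and a number of actions $n\le2^d$ for which every algorithm for either bandit problem has ratio at least $\sqrt d\cdot2^{-O(\log^{2/3}d)}$. This holds with full feedback, and for Bandits with Knapsacks also when $\OPT$ is known. Conversely, given $\OPT$, ratio $O(\sqrt d)$ is achievable for every monotone norm.
\end{theorem}

\subsection{Gradient-Stable Approximations and their Key Properties}

We recall the two notions of approximation in Theorem~\ref{thm:symm}.

\begin{definition}[Gradient-Stable Approximation~\cite{KMS23}]\label{def:gs}
A norm admits a $\delta$-gradient-stable approximation with error $(\alpha,\gamma)$ if for each $\epsilon>0$ some differentiable, monotone, subadditive, convex $\Psi_\epsilon:\R^d_+\to\R$ satisfies, for all $x,y\in\R^d_+$,
\[
\nabla\Psi_\epsilon(x+y)\ge e^{-\epsilon\|y\|-\delta}\,\nabla\Psi_\epsilon(x)
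\qquad\text{and}\qquad
\|x\|\le\Psi_\epsilon(x)\le\alpha\|x\|+\gamma/\epsilon .
\]
\end{definition}

\begin{definition}[$p$-Supermodularity~\cite{KMS24}]
A monotone norm $N$ is $p$-supermodular if $N(u+v+w)^p-N(u+v)^p\ge N(u+w)^p-N(u)^p$ for all $u,v,w\in\R^d_+$.
\end{definition}

For a $p$-supermodular norm, the greedy algorithm is $O(p)$-competitive for load balancing~\cite{KMS24}. For gradient-stability we use the following results, which we state in slightly weakened form.

\begin{theorem}[{\cite[Theorems 4.1, 4.2, 1.5, and 1.6]{KMS23}}]\label{thm:kms}
Suppose that the norm, or in item 2 every inner norm, admits a $0$-gradient-stable approximation with error $(\alpha,\gamma)$.
\begin{enumerate}
\item Online Generalized Load Balancing has a deterministic $O(\alpha+\gamma)$-competitive algorithm. For this, $\frac14$-gradient-stability suffices.
\item Online Vector Scheduling has a deterministic $O(\gamma+\alpha\log r)$-competitive algorithm.
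\item For Bandits with Knapsacks with $B\ge4(\alpha+\gamma)\|\ones\|$, given $\OPT$, one can earn reward $\Omega(\OPT/(\alpha+\gamma))-O(1+\OPT\cdot\|\ones\|/B)\cdot\Regret$ with probability $1-p$.
\item For Bandits with Vector Costs, given $\OPT$, one can pay $O((\alpha+\gamma)\OPT+\alpha\|\ones\|\cdot\Regret)$ with probability $1-p$.
\end{enumerate}
\end{theorem}

\subsection{Constructing the Approximation and the Hard Norm}

\paragraph{Symmetric norms.} Up to a constant factor, a symmetric norm is a maximum of polynomially many ordered norms~\cite{CS19}, each of which is a sum of $O(\log d)$ Top-$k$ norms with $k=k_0\le k_1\le\cdots$. A softmax handles the maximum. The difficulty is the sum: smoothing one Top-$k$ norm can cost additive error $\log d$, and these errors add up.

We therefore smooth the terms \textbf{together}. Term $j$ has a threshold $\lambda_j$ and counts only the coordinates above it. We force $\lambda_j\ge2\lambda_{j+1}$, so a coordinate that reaches threshold $j$ is already fully counted by term $j+1$. This gives its partial derivative a floor of order $1/k_{j+2}$. Term $j$ then only has to raise the derivative from this floor to $1/k_j$, which costs error $O(1+\log(k_{j+2}/k_j))$. These errors telescope to $O(\log d)$.

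\paragraph{General norms.} Our hard instance is generated by a hidden random string $\omega$. Among the options of job $t$ are an option $s_t(\omega)$, used by the optimum, and an option $w_t(\omega)$, which the algorithm cannot recognize in time to avoid it. The norm is essentially $\max_{\omega'}\sum_t x_{w_t(\omega')}$. So we need that, for \textbf{all} pairs $\omega,\omega'$, few jobs have $s_t(\omega)=w_t(\omega')$.

This is easy if the name of a machine contains everything revealed about $\omega$ so far, but then there are too many machines. Hashing the revealed part reduces their number, but a worst-case $\omega'$ has enough free bits to create many collisions. Our main idea is to arrange the jobs in a tree and to \textbf{hash with a delay}: the hash at a node reads only bits that lie $\Delta$ or more levels above it. Far fewer bits can then influence a level than the number of collisions we can afford at that level, and a union bound goes through.

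\section{Gradient-Stability for Symmetric Norms}\label{sec:symm}

In this section we prove Theorem~\ref{thm:symm}. The plan is to: (a) isolate in Section~\ref{sec:smoothing} a Hessian condition that implies both of its items and behaves well under maxima; (b) establish this condition in Section~\ref{sec:stair} for geometrically weighted sums of Top-$k$ averages; (c) reduce to such sums in Section~\ref{sec:reduce}. Inequalities between vectors or matrices are always \textbf{entrywise}.

\subsection{Smoothings and Maxima of Norms}\label{sec:smoothing}

It is convenient to treat the scale as an extra coordinate $z$. Let $U=\R^d_+\times(0,\infty)$. Call a non-negative function of $(x,z)\in U$ \emph{regular} if it is convex, non-decreasing in each coordinate, positively homogeneous of degree one, and extends to a $C^2$ function on an open set containing $U$. Its gradient and Hessian are taken in all $d+1$ variables.

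\begin{definition}[Smoothing]
An $(\alpha,\beta)$-smoothing of a norm $\|\cdot\|$, where $\alpha,\beta>0$, is a regular function $\Phi$ such that on $U$
\begin{equation}\label{eq:smoothing}
\|x\|\le\Phi(x,z)\le\alpha\|x\|+\beta z
\qquad\text{and}\qquad
\nabla^2\Phi\ge-\frac1z\,\nabla\Phi\,\nabla\Phi^\top .
\end{equation}
\end{definition}

In this case $\Phi(cx,z)$ is an $(\alpha,\beta)$-smoothing of $c\|\cdot\|$, for every $c>0$.

\begin{lemma}\label{lem:convert}
A norm with an $(\alpha,\beta)$-smoothing admits a $0$-gradient-stable approximation with error $(\alpha,\alpha\beta)$. Moreover, there is a $(4\beta+1)$-supermodular norm $N$ with $\|x\|\le N(x)\le2\alpha\|x\|$ on $\R^d_+$.
\end{lemma}

\begin{proof}
Since $\Phi$ is monotone, convex, and homogeneous, for all $(x,z),(y,z')\in U$ we have
\begin{equation}\label{eq:subadd}
\Phi(x+y,z)\le\Phi(x+y,z+z')\le\Phi(x,z)+\Phi(y,z')\le\Phi(x,z)+\alpha\|y\|+\beta z'.
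\end{equation}
Taking $z'=z$ shows that $\Phi(\cdot,z)$ is subadditive. Taking $z'\to0$ gives $\Phi(x+y,z)-\Phi(x,z)\le\alpha\|y\|$. Taking $y=0$ gives $\partial_z\Phi\le\beta$.

\emph{Gradient-stability.} Fix $z=\alpha/\epsilon$ and let $\Psi_\epsilon=\Phi(\cdot,z)$. This function is monotone, subadditive, and convex, and has the stated error. By \eqref{eq:smoothing}, for all $i,j\in[d]$,
\[
\partial_j\big(e^{\Psi_\epsilon/z}\,\partial_i\Psi_\epsilon\big)
=e^{\Psi_\epsilon/z}\Big(\partial_i\partial_j\Psi_\epsilon+\tfrac1z\,\partial_i\Psi_\epsilon\,\partial_j\Psi_\epsilon\Big)\ge0 .
\]
Hence $\partial_i\Psi_\epsilon(x+y)\ge e^{-(\Psi_\epsilon(x+y)-\Psi_\epsilon(x))/z}\,\partial_i\Psi_\epsilon(x)\ge e^{-\epsilon\|y\|}\,\partial_i\Psi_\epsilon(x)$.

\emph{Supermodularity.} For $x\in\R^d_+\setminus\{0\}$, the function $s\mapsto s-\Phi(x,s/(2\beta))$ is negative for small $s>0$ and has derivative at least $1/2$. Let $N(x)$ be its unique zero, and set $N(0)=0$. By \eqref{eq:smoothing} we have $\|x\|\le N(x)\le\alpha\|x\|+N(x)/2$, which is the claimed approximation. For $s>0$ we have $N(x)\le s$ if and only if $\Phi(x,s/(2\beta))\le s$. So $N$ inherits monotonicity, homogeneity, and subadditivity from $\Phi$, and $N(|x|)$ is a monotone norm.

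By the implicit function theorem, $N$ is $C^2$ away from $0$. Let $P\ge0$ be the Jacobian of $x\mapsto(x,N(x)/(2\beta))$. Differentiating $N(x)=\Phi(x,N(x)/(2\beta))$ gives $\nabla N=P^\top\nabla\Phi$ and
\[
\Big(1-\frac{\partial_z\Phi}{2\beta}\Big)\nabla^2N~=~P^\top(\nabla^2\Phi)P~\ge~-\frac{2\beta}{N}\,\nabla N\,\nabla N^\top .
\]
The factor on the left lies in $[\frac12,1]$, so $N\nabla^2N+4\beta\,\nabla N\nabla N^\top\ge0$. That is, the Hessian of $N^{4\beta+1}$ is entrywise non-negative. Integrating it over the parallelogram $u+[0,1]v+[0,1]w$ proves supermodularity for $u\ne0$. The case $u=0$ follows by continuity.
\end{proof}

\begin{lemma}[Maximum of Norms]\label{lem:max}
If each of $n$ norms on $\R^d$ has an $(\alpha,\beta)$-smoothing, then their maximum has an $(\alpha,\beta+\ln n)$-smoothing.
\end{lemma}

\begin{proof}
Let $\Phi_1,\ldots,\Phi_n$ be the smoothings and set $\Phi=z\ln\sum_re^{\Phi_r/z}$. This function is homogeneous and $C^2$, and lies between $\max_r\Phi_r$ and $\max_r\Phi_r+z\ln n$. Define
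\[
\pi_r=e^{(\Phi_r-\Phi)/z}\qquad\text{and}\qquad u_r=\nabla\Phi_r+\ln(1/\pi_r)\,e_z~\ge~\nabla\Phi_r~\ge~0,
\]
where $e_z$ is the unit vector of the last coordinate. Then $\nabla\pi_r=\frac{\pi_r}z(u_r-\nabla\Phi)$. Since $\sum_r\pi_r=1$, we get $\nabla\Phi=\sum_r\pi_ru_r\ge0$. Differentiating again, and using $\sum_r\pi_r\nabla\ln\pi_r=0$,
\[
\nabla^2\Phi=\sum_r\pi_r\nabla^2\Phi_r+\frac1z\Big(\sum_r\pi_ru_ru_r^\top-\nabla\Phi\,\nabla\Phi^\top\Big).
\]
The bracket is a covariance matrix, so $\Phi$ is convex. Finally, $\nabla^2\Phi_r+\frac1zu_ru_r^\top\ge0$ for every $r$, which gives the Hessian bound in \eqref{eq:smoothing}.
\end{proof}

\subsection{Sums of Top-\texorpdfstring{$k$}{k} Norms}\label{sec:stair}

For $x\in\R^d_+$, let $a_k(x)$ be the average of its $k$ largest coordinates. This is non-increasing in $k$. Fix $J=\lceil\log_4d\rceil$ and note that $J+1\le2\log_2d$. For a sequence $\bk$ of integers $1\le k_0\le\cdots\le k_J\le d$, define
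\[
\|x\|_{\bk}:=\sum_{j=0}^J4^j\,a_{k_j}(x).
\]

\begin{theorem}\label{thm:stair}
Every norm $\|\cdot\|_{\bk}$ has a $(15,\,520\ln d)$-smoothing.
\end{theorem}

\paragraph{Construction of the smoothing.} Set $k_{J+1}=k_{J+2}=d$. Fix a non-decreasing $C^1$ function $\sigma:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$, equals $1$ on $[\frac32,\infty)$, and has $\sigma'\le3$. For example, take $\sigma(1+s/2)=3s^2-2s^3$ for $s\in[0,1]$. For $0\le j\le J$ define
\[
r_j=\frac{2k_{j+2}}{k_j},\qquad p_j=5\ln(1+r_j),\qquad
g_j(t)=\frac{(1+r_j)^{\sigma(t)}-1}{r_j},\qquad G_j(t)=\int_0^tg_j(s)\,ds .
\]
The function $G_j$ is a smooth hinge: it vanishes up to $1$ and has slope $1$ from $\frac32$ on. For $t\ge0$ it satisfies
\begin{equation}\label{eq:hinge}
\max\{0,t-\tfrac32\}\le G_j(t)\le t
\qquad\text{and}\qquad
0\le t\,g_j(t)-G_j(t)\le\tfrac32\cdot\ones[t>1].
\end{equation}
Also $g_j'=\sigma'\cdot\ln(1+r_j)\cdot(g_j+1/r_j)$, and $\sigma'$ vanishes outside $(1,\frac32)$. Therefore
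\begin{equation}\label{eq:growth}
\frac{t\,g_j'(t)}{k_j}~\le~p_j\Big(\frac{g_j(t)}{k_j}+\frac1{2k_{j+2}}\Big)\cdot\ones[t>1].
\end{equation}
Since $1+r_j\le3k_{j+2}/k_j$, the sum of the $p_j$ telescopes:
\begin{equation}\label{eq:telescope}
\sum_{j=0}^Jp_j~\le~5\big((J+1)\ln3+2\ln d\big)~\le~26\ln d .
\end{equation}

We now define thresholds $\lambda_j=\lambda_j(x,z)$. Let $\lambda_{J+1}=\frac1d\sum_ix_i$. For $j=J,\ldots,0$, let $\lambda_j$ be the positive solution of
\begin{equation}\label{eq:lambda}
\lambda_j=b_j+\frac1{k_j}\sum_{i=1}^d\lambda_j\,G_j\Big(\frac{x_i}{\lambda_j}\Big),
\qquad\text{where}\quad b_j:=2\lambda_{j+1}+4^{1-j}p_j\,z .
\end{equation}
The solution exists and is unique whenever $b_j>0$, because $\lambda\mapsto b_j/\lambda+\frac1{k_j}\sum_iG_j(x_i/\lambda)$ decreases strictly from $\infty$ to $0$. Without the term $b_j$, equation \eqref{eq:lambda} would define an Orlicz norm approximating $a_{k_j}$, as in~\cite{KMS24}. The new ingredient is the coupling through $b_j$. Our smoothing will be a multiple of
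\[
f(x,z):=\sum_{j=0}^J4^j\lambda_j(x,z).
\]

\paragraph{Guarantees of the function $f$.} We first check that $f$ approximates the norm.

\begin{lemma}\label{lem:approx}
On $U$ we have $\frac25\|x\|_{\bk}\le f(x,z)\le6\|x\|_{\bk}+208\,z\ln d$.
\end{lemma}

\begin{proof}
Keep only the $k_j$ largest coordinates in \eqref{eq:lambda}. Then \eqref{eq:hinge} gives $\lambda_j\ge a_{k_j}(x)-\frac32\lambda_j$, which proves the lower bound.

Next we claim that $\lambda_j\le b_j+a_{k_j}(x)$. This is clear if $\lambda_j\le a_{k_j}(x)$. Otherwise, only coordinates among the $k_j$ largest can exceed $\lambda_j$, and the claim follows from \eqref{eq:lambda} and $G_j(t)\le t$. Multiplying the claim by $4^j$ and summing over $j$,
\[
f~\le~\tfrac12\big(f+4^{J+1}\lambda_{J+1}\big)+4z\sum_jp_j+\|x\|_{\bk}.
\]
Now use $4^J\lambda_{J+1}=4^Ja_d(x)\le\|x\|_{\bk}$ and \eqref{eq:telescope}.
\end{proof}

To differentiate the thresholds, write $t_{ij}=x_i/\lambda_j$ and
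\[
D_j=1+\frac1{k_j}\sum_i\big(t_{ij}\,g_j(t_{ij})-G_j(t_{ij})\big)~\ge~1 .
\]

\begin{lemma}\label{lem:deriv}
Each $\lambda_j$ is regular. For $j\le J$ we have
\begin{align}
D_j\nabla\lambda_j&=\nabla b_j+\frac1{k_j}\sum_ig_j(t_{ij})\,e_i,\label{eq:grad}\\
D_j\nabla^2\lambda_j&=2\nabla^2\lambda_{j+1}+\frac1{k_j\lambda_j}\sum_ig_j'(t_{ij})\,(e_i-t_{ij}\nabla\lambda_j)(e_i-t_{ij}\nabla\lambda_j)^\top.\label{eq:hess}
\end{align}
\end{lemma}

\begin{proof}
We use downward induction on $j$, starting from the linear function $\lambda_{J+1}$. With $t=s/\lambda$, the function $(s,\lambda)\mapsto\lambda G_j(s/\lambda)$ has gradient $(g_j(t),\,G_j(t)-tg_j(t))$ and Hessian $\frac{g_j'(t)}\lambda\left(\begin{smallmatrix}1&-t\\-t&t^2\end{smallmatrix}\right)$. So the difference of the two sides of \eqref{eq:lambda} has derivative $D_j\ge1$ in $\lambda_j$, and $\lambda_j$ is $C^2$ by the implicit function theorem. Differentiating \eqref{eq:lambda} once and twice gives \eqref{eq:grad} and \eqref{eq:hess}. These identities show that $\nabla\lambda_j\ge0$ and that $\nabla^2\lambda_j$ is positive semidefinite. Homogeneity follows from the uniqueness of the solution of \eqref{eq:lambda}.
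\end{proof}

We now come to the main lemma.

\begin{lemma}\label{lem:stable}
On $U$ we have $\nabla^2f\ge-\frac1z\nabla f\,\nabla f^\top$.
\end{lemma}

\begin{proof}
We start with the floor on partial derivatives that the coupling provides.

\begin{claim}\label{claim:floor}
If $0\le j\le J$ and $x_i>\lambda_j$, then $\partial_ib_j\ge\frac1{2k_{j+2}}$.
\end{claim}

\begin{proof}
First we show that for each $l\le J$, at most $2k_{l+1}$ coordinates exceed $\lambda_l$. This is trivial for $l=J$. For $l<J$, such a coordinate $x_{i'}$ exceeds $2\lambda_{l+1}$, so $G_{l+1}(x_{i'}/\lambda_{l+1})\ge\frac12$. By \eqref{eq:lambda}, these values sum to at most $k_{l+1}$, which gives the count. Together with \eqref{eq:hinge}, it implies
\[
k_lD_l~\le~k_l+3k_{l+1}~\le~4k_{l+1}.
\]

Now suppose $x_i>\lambda_j$. If $j=J$, then $\partial_ib_j=2/d$ and we are done. If $j<J$, then $x_i>2\lambda_{j+1}$, so $g_{j+1}(t_{i,j+1})=1$. By \eqref{eq:grad},
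\[
\partial_ib_j~=~2\,\partial_i\lambda_{j+1}~\ge~\frac2{k_{j+1}D_{j+1}}~\ge~\frac1{2k_{j+2}}.\qedhere
\]
\end{proof}

Fix $j\le J$ and let $v=\frac1{k_jD_j}\sum_it_{ij}\,g_j'(t_{ij})\,e_i$. Using \eqref{eq:growth}, then Claim~\ref{claim:floor}, and then \eqref{eq:grad},
\[
v_i~\le~\frac{p_j}{D_j}\Big(\frac{g_j(t_{ij})}{k_j}+\partial_ib_j\Big)~=~p_j\,\partial_i\lambda_j .
\]
The $z$-coordinate of $v$ is zero, so $0\le v\le p_j\nabla\lambda_j$. Expanding the products in \eqref{eq:hess} and dropping the non-negative terms gives
\[
\nabla^2\lambda_j~\ge~\frac2{D_j}\nabla^2\lambda_{j+1}-\frac{v\,\nabla\lambda_j^\top+\nabla\lambda_j\,v^\top}{\lambda_j}
~\ge~\frac2{D_j}\nabla^2\lambda_{j+1}-\frac{2p_j}{\lambda_j}\,\nabla\lambda_j\nabla\lambda_j^\top .
\]
Let $u_j=4^j\nabla\lambda_j\ge0$. Since $\lambda_j\ge b_j\ge4^{1-j}p_jz$, multiplying by $4^j$ yields
\[
4^j\nabla^2\lambda_j~\ge~\frac1{2D_j}\cdot4^{j+1}\nabla^2\lambda_{j+1}-\frac1{2z}\,u_ju_j^\top .
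\]
Recall that $D_j\ge1$ and $\nabla^2\lambda_{J+1}=0$. So downward induction gives $4^j\nabla^2\lambda_j\ge-\frac1{2z}\sum_{l=j}^J2^{j-l}u_lu_l^\top$. Summing over $j$,
\[
\nabla^2f~\ge~-\frac1z\sum_{l=0}^Ju_lu_l^\top~\ge~-\frac1z\Big(\sum_lu_l\Big)\Big(\sum_lu_l\Big)^\top=~-\frac1z\nabla f\,\nabla f^\top.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stair}]
Take $\Phi=\frac52f$. It is regular by Lemma~\ref{lem:deriv} and has the stated error by Lemma~\ref{lem:approx}. The bound of Lemma~\ref{lem:stable} is preserved when $f$ is multiplied by a constant that is at least $1$.
\end{proof}

\subsection{Symmetric Norms}\label{sec:reduce}

Let $\cK$ be the set of sequences $1\le k_0\le\cdots\le k_J\le d$ whose entries are powers of two. Then
\[
|\cK|=\binom{J+1+\lfloor\log_2d\rfloor}{J+1}\le2^{J+1}d\le d^3 .
\]
Given a monotone symmetric norm $\|\cdot\|$, let $c_{\bk}>0$ be the largest constant such that $c_{\bk}\|y\|_{\bk}\le\|y\|$ for all $y\in\R^d_+$. The next lemma is a variant of the reduction to ordered norms due to Chakrabarty and Swamy~\cite{CS19}.

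\begin{lemma}\label{lem:reduce}
For all $x\in\R^d_+$ we have $\|x\|\le\max_{\bk\in\cK}8c_{\bk}\|x\|_{\bk}\le8\|x\|$.
\end{lemma}

\begin{proof}
Only the first inequality needs a proof. Fix $x\ne0$. Every monotone symmetric norm is a maximum of non-negative combinations of Top-$k$ norms (see~\cite{CS19} or~\cite[Lemma 2.9]{KMS23}). So there are $\mu_1,\ldots,\mu_d\ge0$ such that $F(y):=\sum_k\mu_ka_k(y)\le\|y\|$ for all $y\in\R^d_+$, with equality at $y=x$.

Let $\mu=\sum_k\mu_k$ and $\kappa(s)=\min\{k:\mu_1+\cdots+\mu_k\ge s\}$. Then
\[
F(y)=\int_0^\mu a_{\kappa(s)}(y)\,ds,
\]
and the integrand is non-increasing in $s$. Let $s_j=4^{j-J}\mu$ and $S(y)=\sum_{j=0}^Js_j\,a_{\kappa(s_j)}(y)$. Integrating over the intervals $(s_j/4,s_j]$ gives $F(y)\ge\frac34S(y)$.

For an upper bound, the interval $(s_j,s_{j+1}]$ contributes at most $3s_j\,a_{\kappa(s_j)}(y)$ for each $j<J$. The interval $(0,s_0]$ contributes at most $s_0\,a_1(y)\le s_0\,d\,a_d(y)\le s_J\,a_{\kappa(s_J)}(y)$. Hence $F(y)\le3S(y)$.

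Finally, let $k_j$ be $\kappa(s_j)$ rounded down to a power of two. Then $a_{\kappa(s_j)}\le a_{k_j}\le2a_{\kappa(s_j)}$, so
\[
\tfrac38s_0\|y\|_{\bk}~\le~F(y)~\le~3s_0\|y\|_{\bk}\qquad\text{for all }y\in\R^d_+.
\]
The left inequality gives $c_{\bk}\ge\frac38s_0$. The right one then gives $\|x\|=F(x)\le8c_{\bk}\|x\|_{\bk}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symm}]
By Theorem~\ref{thm:stair} and scaling, each norm $8c_{\bk}\|\cdot\|_{\bk}$ has a $(15,520\ln d)$-smoothing. By Lemma~\ref{lem:max}, their maximum over $\cK$ has a $(15,523\ln d)$-smoothing. By Lemma~\ref{lem:reduce}, this function is a $(120,523\ln d)$-smoothing of $\|\cdot\|$. Lemma~\ref{lem:convert} now gives both items.
\end{proof}

\paragraph{Computation.} The construction accesses the norm only through the numbers $c_{\bk}$. We have $1/c_{\bk}=\max_{\|v\|\le1}\langle w,v\rangle$, where $w_i=\sum_{j:k_j\ge i}4^j/k_j$. So at most $d^3$ calls to the Ball-Optimization oracle of~\cite{CS19,KMS23} suffice. After that, a value or gradient evaluation amounts to solving $O(d^3\log d)$ monotone equations \eqref{eq:lambda} in one variable and applying \eqref{eq:grad}. We do not analyze numerical precision.

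\section{General Monotone Norms}

\subsection{Gradient-Stability}

We first record the best gradient-stable error in the absence of symmetry. The two ingredients are standard: John's theorem, which~\cite{CIS26} use in a similar way, and the usual adversary against deterministic online set cover.

\begin{proposition}\label{prop:general}
Every monotone norm on $\R^d$ admits a $0$-gradient-stable approximation with error $(\sqrt d,\sqrt d)$. There is a monotone norm for which every $\frac14$-gradient-stable approximation has $\alpha+\gamma=\Omega(\sqrt d)$, and every approximation within a factor $\alpha$ by a $p$-supermodular norm has $\alpha p=\Omega(\sqrt d)$.
\end{proposition}

\begin{proof}
The ellipsoid of maximum volume inside the unit ball is unique. It is therefore invariant under sign changes, and hence axis-parallel. By John's theorem~\cite{John48}, there are $w_i>0$ with $\|x\|^2\le\sum_iw_ix_i^2\le d\|x\|^2$. Let $\Phi(x,z)=(z^2+\sum_iw_ix_i^2)^{1/2}\ge z$. Its Hessian is $(\mathrm{diag}(w,1)-\nabla\Phi\nabla\Phi^\top)/\Phi$. So $\Phi$ is a $(\sqrt d,1)$-smoothing, and Lemma~\ref{lem:convert} applies.

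For the lower bounds let $n=\lfloor\sqrt d\rfloor$. Arrange the coordinates in $n$ rows of length at least $n$, and let $\|x\|=\sum_i\max_t|x_{i,t}|$. For $t=1,\ldots,n$, present a unit job that may go to machine $(i,t)$ for any row $i$ that the algorithm has not used yet. A deterministic algorithm pays $n$. The row it uses last was available to every job, so $\OPT=1$. Now compare with the deterministic ratios $O(\alpha+\gamma)$ of Theorem~\ref{thm:kms} and $O(\alpha p)$ of~\cite{KMS24}.
\end{proof}

\subsection{A Hard Allocation Game}

All our randomized lower bounds come from the following game.

\begin{theorem}\label{thm:game}
For every large enough $d$ there are a monotone norm on $\R^d$ with $\|x\|_\infty\le\|x\|\le\|x\|_1$, a partition of $[d]$ into blocks, positive integers $R\le d$, $Q$, and $L$, and a random sequence $A_1,\ldots,A_R$ of distinct blocks with the following properties.
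\begin{enumerate}
\item \emph{Offline cost:} There always exist $s_1\in A_1,\ldots,s_R\in A_R$ with $\|\sum_te_{s_t}\|\le L$.
\item \emph{Online cost:} Suppose that each $y^{(t)}\in\R^d_+$ is supported on $A_t$, and is a function of $A_1,\ldots,A_t$ and of independent randomness. Then
\[
\E\Big\|\sum_ty^{(t)}\Big\|~\ge~\frac1Q\;\E\sum_t\|y^{(t)}\|_1 .
\]
\item \emph{Gap:} $R/(QL)\ge\sqrt d\cdot2^{-O(\log^{2/3}d)}$.
\end{enumerate}
\end{theorem}

We prove this theorem in the rest of the section.

\paragraph{Delayed hashing on a tree.} Fix integers $\Delta,h\ge1$ and let $q=2^\Delta$. Consider the complete ordered $q$-ary tree of height $h$, and let $V$ be its set of non-root nodes. For a node $v$, define:
\begin{itemize}
\item $P(v)$, the set of non-root nodes on the path from the root to $v$, including $v$;
\item $E(v)$, the set of all left siblings of nodes in $P(v)$;
\item $v^-$, the ancestor $\Delta$ levels above $v$, or the root if $v$ has depth at most $\Delta$.
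\end{itemize}
Each $v\in V$ will have a linear map $\phi_v:\F_2^{E(v^-)}\to\F_2^\Delta$. For $\xi\in\F_2^V$, we write $\phi_v(\xi)$ for its value on the restriction of $\xi$ to $E(v^-)$.

Given $\xi\in\F_2^V$, we define which nodes \emph{survive}. The root survives. A node $v\in V$ survives if
\[
\text{its parent survives,}\qquad \xi\equiv1\text{ on }P(v^-),\qquad\text{and}\qquad\phi_v(\xi)=0 .
\]
Let $S_\ell(\xi)$ be the set of surviving nodes of depth $\ell$.

\begin{lemma}[Delayed Hashing]\label{lem:hash}
The maps $\phi_v$ can be chosen so that $|S_\ell(\xi)|\le n_\ell:=q^\Delta4^\ell$ for all $\xi\in\F_2^V$ and all $0\le\ell\le h$.
\end{lemma}

\begin{proof}
We choose the maps one level at a time. For $\ell\le\Delta$ there is nothing to choose, and the level has only $q^\ell\le n_\ell$ nodes. So let $\ell>\Delta$, and suppose that the maps at smaller depths have been fixed and satisfy the bound.

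\emph{Few bits matter.} For $0\le a\le\ell-\Delta$, the \emph{$a$-transcript} of $\xi$ is its restriction to the children of the nodes in $S_0(\xi)\cup\cdots\cup S_{a-1}(\xi)$. Suppose that $v$ has depth at most $a+\Delta$ and that its parent survives. Every node of $P(v^-)\cup E(v^-)$ is a child of a proper ancestor of $v^-$. Such an ancestor survives and has depth at most $a-1$. Therefore
\begin{equation}\label{eq:transcript}
\text{the $a$-transcript contains the values of $\xi$ on }P(v^-)\cup E(v^-).
\end{equation}
By induction on $i$, the $a$-transcript thus determines $S_i(\xi)$ for all $i\le\min\{a+\Delta,\ell-1\}$. In particular it determines $S_a(\xi)$. So passing to the $(a+1)$-transcript adds at most $qn_a$ bits, at positions that are already known. Since
\[
q\sum_{a<\ell-\Delta}n_a~\le~\frac{2^\Delta\,q^\Delta\,4^{\ell-\Delta}}3~\le~\frac{n_\ell}6,
\]
there are at most $2^{n_\ell/6}$ different $(\ell-\Delta)$-transcripts.

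\emph{One transcript.} Choose the maps at depth $\ell$ independently and uniformly at random, and fix an $(\ell-\Delta)$-transcript. Call $v$ a \emph{candidate} if its parent lies in $S_{\ell-1}(\xi)$ and $\xi\equiv1$ on $P(v^-)$. By \eqref{eq:transcript}, the transcript determines the candidates and the inputs of their maps. The set $S_\ell(\xi)$ consists of the candidates with $\phi_v(\xi)=0$.

First consider the candidates with $\xi\equiv0$ on $E(v^-)$. For these, $v^-$ is reached from the root by always moving to the leftmost child with value $1$. So they all have the same $v^-$, and there are at most $q^\Delta\le n_\ell/4$ of them.

Every other candidate has a non-zero input, so it survives with probability $1/q$, independently of the others. There are at most $qn_{\ell-1}$ of these candidates. The number $X$ of them that survive satisfies
\[
\E\,2^X~\le~(1+1/q)^{qn_{\ell-1}}~<~4^{n_{\ell-1}}~=~2^{n_\ell/2}.
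\]
By Markov's inequality, $\Pr[X>\frac23n_\ell]<2^{-n_\ell/6}$.

\emph{Union bound.} Hence some choice of the maps has $X\le\frac23n_\ell$ for all transcripts at once. For this choice, $|S_\ell(\xi)|\le(\frac14+\frac23)n_\ell\le n_\ell$ for every $\xi$.
\end{proof}

\paragraph{Construction of the game.} Let $\Delta=\lceil(\log_2d)^{1/3}\rceil$ and $h=\lfloor\log_2d/(2\Delta+1)\rfloor$, and fix maps as in Lemma~\ref{lem:hash}. Set
\[
R=q^h,\qquad Q=2^h,\qquad L=q^\Delta4^h .
\]
Number the leaves $t=1,\ldots,R$ from left to right. The coordinates are the triples
\[
(t,\eta,b)\qquad\text{with}\qquad t\in[R],\quad\eta\in(\F_2^\Delta)^{P(t)},\quad b\in\F_2^{P(t)} .
\]
A block consists of the $Q$ triples with the same $t$ and $\eta$. There are $2^{(2\Delta+1)h}\le d$ triples, and we pad with singleton blocks to get exactly $d$ coordinates.

For $\omega\in\F_2^V$, let $\eta_t(\omega)=(\phi_v(\omega))_{v\in P(t)}$, and let $A_t(\omega)$ be the block of $(t,\eta_t(\omega))$. This block contains the two coordinates
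\[
s_t(\omega)=\big(t,\;\eta_t(\omega),\;\omega|_{P(t)}\big)
\qquad\text{and}\qquad
w_t(\omega)=\big(t,\;\eta_t(\omega),\;\omega|_{P(t)}+\ones\big).
\]
The random sequence of the game is $A_t=A_t(\omega)$ for a uniformly random $\omega$. The norm is
\[
\|x\|:=\max\Big\{\|x\|_\infty\,,\ \max_{\omega'\in\F_2^V}\sum_{t=1}^R|x_{w_t(\omega')}|\Big\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The norm is monotone and lies between $\ell_\infty$ and $\ell_1$. The blocks $A_t$ are distinct because they have different first entries.

\emph{Offline cost.} The vector $\sum_te_{s_t(\omega)}$ has entries in $\{0,1\}$. So it suffices to show, for every $\omega'$, that at most $L$ leaves $t$ have $s_t(\omega)=w_t(\omega')$. Let $\xi=\omega+\omega'$. By linearity, such a leaf has $\phi_v(\xi)=0$ and $\xi_v=1$ for all $v\in P(t)$. Hence it survives for $\xi$. By Lemma~\ref{lem:hash}, at most $n_h=L$ leaves do.

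\emph{Online cost.} The block $A_{t'}$ depends only on $\omega|_{E(t')}$. All leaves below a node of $E(t')$ come before $t'$, so $E(t')\cap P(t)=\emptyset$ whenever $t'\le t$. Thus $\omega|_{P(t)}$ is independent of $(A_1,\ldots,A_t,y^{(t)})$. Conditioned on these variables, $w_t(\omega)$ is uniform in $A_t$. Taking $\omega'=\omega$ in the definition of the norm,
\[
\E\Big\|\sum_ty^{(t)}\Big\|~\ge~\sum_t\E\,y^{(t)}_{w_t(\omega)}~=~\frac1Q\sum_t\E\,\|y^{(t)}\|_1 .
\]

\emph{Gap.} We have $\log_2(R/(QL))=\Delta h-3h-\Delta^2$. By the choice of $h$, we have $2\Delta h\ge\log_2d-(2\Delta+1)-h$. Both $h$ and $\Delta^2$ are $O(\log^{2/3}d)$, so $\log_2(R/(QL))\ge\frac12\log_2d-O(\log^{2/3}d)$.
\end{proof}

\section{Applications to Online Algorithms}

\subsection{Load Balancing and Vector Scheduling}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take the game of Theorem~\ref{thm:game}, and let job $t$ be a unit job that may go to any machine in $A_t$. Any online algorithm, integral or fractional, produces load vectors $y^{(t)}$ as in item 2, with $\|y^{(t)}\|_1=1$. Its expected cost is therefore at least $R/Q$, and this remains true for some fixed sequence in the support. By item 1, $\OPT\le L$ on that sequence. Item 3 now gives the lower bound. The upper bound follows from Proposition~\ref{prop:general} and Theorem~\ref{thm:kms}.
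\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vec}]
By Theorem~\ref{thm:symm}, each inner norm admits a $0$-gradient-stable approximation with error $(O(1),O(\log m))$. Apply item 2 of Theorem~\ref{thm:kms}.
\end{proof}

\subsection{Related Machines}

We follow the approach that Chen, Im, and Sirri~\cite{CIS26} developed for their recursive game. Each coordinate becomes a group of machines, and each request becomes a batch of jobs. The groups before the requested block are too small for the batch, and the groups after it are too slow.

\begin{proof}[Proof of Theorem~\ref{thm:related}]
Let $d$ be the largest integer with $d^{7d}\le M$, so that $d=\Theta(\log M/\log\log M)$. Take the game of Theorem~\ref{thm:game}. Order the coordinates so that the blocks are intervals, number the blocks $1,2,\ldots$ from left to right, and let $\bl(i)$ be the number of the block containing $i$. Let $\rho=d^2$.

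\emph{The instance.} Group $i\in[d]$ has $m_i=\rho^{2i+\bl(i)}$ machines of speed $\rho^{-i}$. These groups use at most $d\rho^{3d}\le M$ machines. The remaining machines form group $d+1$ and have speed $\rho^{-(d+1)}$. The objective for a load vector $\Lambda\in\R^M_+$ is
\[
\|X(\Lambda)\|,\qquad\text{where}\quad X_i(\Lambda):=\rho^i\,a_{m_i}(\Lambda)\quad\text{for }i\in[d].
\]
Here $a_k$ is the average of the $k$ largest of all $M$ loads, so the objective is a monotone symmetric norm. Suppose that $A_t$ is block number $b$ and that its last coordinate is $j$. Then batch $t$ consists of $m_j$ jobs of size $\rho^{-2j}$, with total size $\rho^b$.

\emph{Offline cost.} Spread batch $t$ evenly over group $s=s_t$. This is possible because $m_s$ divides $m_j$, and each machine in the group gets load $\rho^{-s}$. The value of $X_i$ on this load vector is $\rho^{i-s}\min\{1,m_s/m_i\}\le\rho^{-|i-s|}$. The $s_t$ are distinct and each $X_i$ is subadditive. So the total load $\Lambda^*$ satisfies $X(\Lambda^*)\le\sum_te_{s_t}+\frac2{\rho-1}\ones$, and
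\[
\OPT~\le~L+\frac{2d}{\rho-1}~\le~2L .
\]

\emph{Online cost.} Let $X=X(\Lambda)$ for the algorithm's final load $\Lambda$. Fix $t$, with $b$ and $j$ as above, and let $f_i$ be the fraction of batch $t$ that is sent to group $i$. The total load of group $i$ is at least $f_i\rho^{b+i}$, so for $i\in[d]$
\[
X_i~\ge~\rho^i\cdot\frac{f_i\,\rho^{b+i}}{m_i}~=~\rho^{\,b-\bl(i)}f_i .
\]
Thus $f_i\le X_i$ for $i\in A_t$, and $f_i\le X_i/\rho$ for $i$ before $A_t$. The jobs sent to groups after $A_t$ occupy at most $m_j$ machines, each of speed at most $\rho^{-(j+1)}$. Hence
\[
X_j~\ge~\frac{\rho^j\cdot\rho^{b+j+1}}{m_j}\sum_{i>j}f_i~=~\rho\sum_{i>j}f_i .
\]
Let $y^{(t)}$ be the restriction of $f$ to $A_t$. The last two bounds give
\[
\|y^{(t)}\|_1~\ge~1-\frac{d\,\|X\|_\infty}\rho~\ge~1-\frac{\|X\|}d .
\]
Also $\sum_ty^{(t)}\le X$, since the blocks $A_t$ are disjoint. The vector $y^{(t)}$ depends only on $A_1,\ldots,A_t$ and the algorithm's randomness. So item 2 of Theorem~\ref{thm:game} and $R\le d$ give
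\[
\E\|X\|~\ge~\frac RQ\Big(1-\frac{\E\|X\|}d\Big)~\ge~\frac RQ-\E\|X\| .
\]
The competitive ratio is therefore at least $R/(4QL)$. By item 3 and the value of $d$, this is at least $\sqrt{\log M}\cdot2^{-O((\log\log M)^{2/3})}$.
\end{proof}

\section{Applications to Bandit Algorithms}

\begin{proof}[Proof of Corollary~\ref{cor:bandit}]
Apply items 3 and 4 of Theorem~\ref{thm:kms} to the approximation of Theorem~\ref{thm:symm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banditlb}]
The upper bound follows from Proposition~\ref{prop:general} and Theorem~\ref{thm:kms} with $p=1/T$.

For the lower bound, take the game of Theorem~\ref{thm:game}. An action is a choice of one coordinate from every block, so there are fewer than $2^d$ actions. The horizon $T=KR$ is divided into $R$ phases of $K$ rounds. During phase $t$, an action has cost vector $e_i$, where $i$ is its choice in $A_t$. The costs in phase $t$ depend only on $A_t$. So even with full feedback, item 2 applies to the total cost $y^{(t)}$ that the algorithm incurs in phase $t$. Since the blocks $A_t$ are distinct, a single action chooses all of $s_1,\ldots,s_R$. Its total cost has norm at most $KL$.

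\emph{Bandits with Vector Costs.} We have $\OPT\le KL$, while the algorithm's expected cost is at least $KR/Q$. Letting $K\to\infty$ shows that its ratio is at least $R/(QL)$.

\emph{Bandits with Knapsacks.} Give each of these actions reward $1$ in every round, add the null action, and set $B=KL$. The action above never exceeds the budget, so $\OPT=KR$ on every input in the support. The algorithm's reward is $\sum_t\|y^{(t)}\|_1$, and its total cost has norm at most $B+1$. By item 2, its expected reward is at most $Q(KL+1)$. Letting $K\to\infty$ again gives a ratio of at least $R/(QL)$.
\end{proof}

\section{Conclusions and Further Directions}

The worst-case gradient-stable error $\alpha+\gamma$ is $\Theta(\log d)$ for monotone symmetric norms and $\Theta(\sqrt d)$ for arbitrary monotone norms. In the first case the resulting algorithms are optimal up to constants. In the second case no algorithm has a smaller exponent.

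Some questions remain. Our randomized lower bound is a factor $2^{O(\log^{2/3}d)}$ away from $\sqrt d$, and we do not know whether randomization can save a super-constant factor for all norms. The corresponding gap remains for related machines. We also leave open whether the constant distortion in Theorem~\ref{thm:symm} can be lowered to $1+\epsilon$ with supermodularity parameter $O_\epsilon(\log d)$. Finally, it would be interesting to characterize the monotone norms that admit polylog-competitive randomized algorithms.

\appendix
\section{Further Related Work}

\paragraph{Other approaches to norm objectives.} Kesselheim, Molinaro, Patton, and Singla~\cite{KMPS25} give randomized algorithms for nested compositions of symmetric norms, losing polylogarithmic factors per layer. In~\cite{KMPS26} they analyze fractional problems through martingale inequalities. For load balancing, this gives ratio $O(\log d)$ for Orlicz norms and maxima of Top-$k$ norms, and $O(\log^2d)$ for symmetric norms. Theorem~\ref{thm:lb} limits what any such method can achieve for all monotone norms.

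\paragraph{Ideas related to the lower bound.} The recursive game of~\cite{CIS26} alternates sums and maxima, and gains a factor $3/2$ each time the dimension is multiplied by $4$. It has a counterpart in Banach space theory: building on work of Bourgain, Qiu~\cite{Qiu12} showed that the UMD constants of iterated $L_p(L_q)$ spaces grow exponentially in the number of iterations. We arrived at our tree by reading this recursion as a search for the first position where two strings differ, with hashes used as equality tests (cf.~\cite{FRPU94}). The requirement of few collisions for all pairs of strings is in the spirit of Schulman's tree codes~\cite{Sch96}. We are not aware of an earlier use of the delay in Lemma~\ref{lem:hash}.

{\small
\begin{thebibliography}{KMPS26}

\bibitem[ANR95]{ANR95} Y.~Azar, J.~Naor, and R.~Rom. The competitiveness of on-line assignments. \emph{J. Algorithms}, 18(2), 1995.

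\bibitem[CIS26]{CIS26} Q.~Chen, S.~Im, and S.~Sirri. Online load balancing under symmetric norms. arXiv:2612.37579, 2026.

\bibitem[CS19]{CS19} D.~Chakrabarty and C.~Swamy. Approximation algorithms for minimum norm and ordered optimization problems. In \emph{STOC}, 2019.

\bibitem[FRPU94]{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal. Computing with noisy information. \emph{SIAM J. Comput.}, 23(5), 1994.

\bibitem[IKKP15]{IKKP15} S.~Im, N.~Kell, J.~Kulkarni, and D.~Panigrahi. Tight bounds for online vector scheduling. In \emph{FOCS}, 2015. arXiv:1411.3887.

\bibitem[Joh48]{John48} F.~John. Extremum problems with inequalities as subsidiary conditions. In \emph{Studies and Essays Presented to R.~Courant}, 1948.

\bibitem[KMPS25]{KMPS25} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Integral online algorithms for set cover and load balancing with convex objectives. In \emph{FOCS}, 2025. arXiv:2508.18383.

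\bibitem[KMPS26]{KMPS26} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

\bibitem[KMS23]{KMS23} T.~Kesselheim, M.~Molinaro, and S.~Singla. Online and bandit algorithms beyond $\ell_p$ norms. In \emph{SODA}, 2023. arXiv:2210.13755.

\bibitem[KMS24]{KMS24} T.~Kesselheim, M.~Molinaro, and S.~Singla. Supermodular approximation of norms and applications. In \emph{STOC}, 2024. arXiv:2406.15180.

\bibitem[KS20]{KS20} T.~Kesselheim and S.~Singla. Online learning with vector costs and bandits with knapsacks. In \emph{COLT}, 2020.

\bibitem[Qiu12]{Qiu12} Y.~Qiu. On the UMD constants for a class of iterated $L_p(L_q)$ spaces. \emph{J. Funct. Anal.}, 263(8), 2012.

\bibitem[Sch96]{Sch96} L.~J. Schulman. Coding for interactive communication. \emph{IEEE Trans. Inform. Theory}, 42(6), 1996.

\end{thebibliography}
}

\end{document}
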